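\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb{R}}

\title{A short existence proof for multivariate supOU processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multivariate supOU processes are superpositions of Ornstein--Uhlenbeck-type
processes with different mean reversion matrices. Barndorff-Nielsen and Stelzer
established their existence, stationarity and characteristic triplet by checking
the three integrability conditions of Rajput and Rosi\'nski. We prove the same
theorem directly from the definition of the stochastic integral. A scalar
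majorant of the cumulant transform separates the mean reversion from the jumps,
and the three verifications are replaced by a one-line estimate. The same majorant
also yields a weaker condition on the mixing distribution, which is necessary
when the Gaussian part is nondegenerate.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60G10; secondary 60E07,
60G57, 60H05.

\noindent\textit{Key words and phrases.} L\'evy bases, logarithmic moment,
Ornstein--Uhlenbeck-type processes, stochastic integral, supOU processes.

\section{Introduction}

An Ornstein--Uhlenbeck-type (OU) process in $\R^d$ solves
\[
dX_t=AX_t\,dt+dL_t
\]
for a L\'evy process $L$ and a $d\times d$ matrix $A$. If the spectrum of $A$ lies
in the open left half-plane and $L$ has a logarithmic moment, then
$\int_{-\infty}^te^{A(t-s)}\,dL_s$ is a stationary solution (see \cite{SY}). Its
correlations, when they exist, decay exponentially. Slower decay, including long
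memory, can be produced by letting $A$ vary according to a distribution $\pi$ and
superposing independent OU processes. These supOU processes are due to
Barndorff-Nielsen \cite{BN} for $d=1$ (see also \cite{FK}) and to
Barndorff-Nielsen and Stelzer \cite{BNS} for general $d$.

The multivariate theory rests on the existence theorem \cite[Theorem 3.1]{BNS},
which is Theorem \ref{th:main} below. The proof in \cite{BNS} has two layers. The
first is a vector-valued version of the integrability criterion of Rajput and
Rosi\'nski \cite[Theorem 2.7]{RR}, stated there without proof. The second is a
separate verification of its conditions on the drift, the Gaussian part and the
L\'evy measure. For this the jumps are split at thresholds depending on $A$ and,
for the drift, also on time. Later work such as \cite{MS13,MV} quotes the theorem,
and we know of no other proof of it.

Here we dispense with both layers. We bound the cumulant transform of the noise by
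one increasing function $h$ with $h(ar)\le a^2h(r)$ for $a\ge1$. If
$\|e^{As}\|\le\kappa e^{-\rho s}$ with $\kappa\ge1$, then
\[
\int_0^\infty h(\|e^{As}\|)\,ds\le\frac{\kappa^2}{\rho}\int_0^\infty h(e^{-s})\,ds .
\]
The two factors on the right correspond to the two integrability hypotheses of the
theorem, and dominated convergence then constructs the process. The drift, which
takes the most delicate estimate in \cite{BNS}, needs no estimate of its own. It
is the difference of terms already known to be integrable.

The ingredients have classical antecedents. Passing to the limit in the
characteristic functions of simple integrals is the method of \cite{UW,RR}. Our
$h$ is an explicit substitute for the Orlicz-type functions used there, and its
scaling property is a form of their $\Delta_2$-condition (see \cite{Riedle} for a
recent account). Integrating along $e^{-s}$ to produce the logarithmic moment is
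familiar from single OU processes \cite{SY}, \cite[Section 17]{Sato}. Sufficient
conditions in terms of the norm of the kernel alone were given for regularly
varying noise in \cite[Theorem 2.6]{MS11}. None of these results is used to prove
existence below. Apart from the definition of the integral, we need only
elementary measure theory, L\'evy's continuity theorem and the L\'evy--Khintchine
formula.

The paper is organized as follows. Section \ref{sec:2} fixes the notation and
integrates kernels controlled by $h$. Section \ref{sec:31} completes the proof of
the theorem. Section \ref{sec:32}, which is not needed for that proof, weakens the
hypothesis on $\pi$ to a sharp one.

\section{Background and preliminaries}\label{sec:2}

\subsection{Notation}

We write $M_d(\R)$ for the real $d\times d$ matrices, $M_d^-$ for those whose
eigenvalues all have negative real part, and $M^*$ for the transpose of $M$.
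Vectors carry the Euclidean norm and matrices the operator norm. We put
$S=M_d^-\times\R$ and, for $u,x\in\R^d$,
\[
\chi(x)=1_{[0,1]}(\|x\|),\qquad k(u,x)=e^{iu^*x}-1-iu^*x\,\chi(x).
\]
Taylor's formula gives
\begin{equation}\label{eq:k}
|k(u,x)|\le\|u\|^2\|x\|^2\quad\text{if }\|x\|\le1,\qquad
|k(u,x)|\le2\wedge\|u\|\|x\|\quad\text{if }\|x\|>1 .
\end{equation}
In particular, $|k(u,x)|\le(2+\|u\|^2)(1\wedge\|x\|^2)$.

A \emph{characteristic triplet} $(\gamma,\Sigma,\nu)$ consists of $\gamma\in\R^d$,
a positive semi-definite matrix $\Sigma$ and a measure $\nu$ on $\R^d$ with
$\nu(\{0\})=0$ and $\int(1\wedge\|x\|^2)\,\nu(dx)<\infty$. Its cumulant transform
is the continuous function
\[
\varphi(u)=iu^*\gamma-\tfrac12u^*\Sigma u+\int_{\R^d}k(u,x)\,\nu(dx).
\]
By the L\'evy--Khintchine formula \cite[Theorem 8.1]{Sato}, the functions
$e^\varphi$ are exactly the characteristic functions of the infinitely divisible
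laws on $\R^d$, and each such law has a unique triplet.

\subsection{L\'evy bases}

Let $\pi$ be a probability measure on $M_d^-$ and $\Pi(dA,ds)=\pi(dA)\,ds$. A
\emph{L\'evy basis with generating quadruple} $(\gamma,\Sigma,\nu,\pi)$ assigns a
random vector $\Lambda(B)\in\R^d$ to each bounded Borel set $B\subseteq S$. The
assignment is almost surely countably additive, disjoint sets receive independent
values, and
\[
E\,e^{iu^*\Lambda(B)}=e^{\varphi(u)\Pi(B)},\qquad u\in\R^d.
\]

A function $g=\sum_{j=1}^mM_j1_{B_j}$ with $M_j\in M_d(\R)$ and disjoint bounded
Borel sets $B_j$ is called \emph{simple}. For a Borel set $B\subseteq S$ one puts
$\int_Bg\,d\Lambda=\sum_jM_j\Lambda(B\cap B_j)$, so that by independence
\begin{equation}\label{eq:cf}
E\exp\Bigl(iu^*\int_Bg\,d\Lambda\Bigr)=\exp\Bigl(\int_B\varphi(g^*u)\,d\Pi\Bigr).
\end{equation}
A measurable $f\colon S\to M_d(\R)$ is \emph{$\Lambda$-integrable} if there are
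simple $f_n\to f$ $\Pi$-almost everywhere such that $\int_Bf_n\,d\Lambda$
converges in probability for every Borel set $B$. The limit is $\int_Bf\,d\Lambda$.
This is the integral of \cite{UW,RR} used in \cite{BNS}, and as there we take it as
part of the definition that the limit does not depend on the sequence. The
sequences constructed below converge at every point, so the choice of null sets
plays no role in the existence proof.

The majorant is
\[
h(r)=r+r^2+\int_{\|x\|>1}(1\wedge r\|x\|)\,\nu(dx),\qquad r\ge0 .
\]
It is finite and increasing, and term by term
\begin{equation}\label{eq:scale}
h(ar)\le a^2h(r)\qquad\text{for }a\ge1 .
\end{equation}
Put $c=2+\|\gamma\|+\|\Sigma\|+\int_{\|x\|\le1}\|x\|^2\nu(dx)$. Splitting the
integrals at $\|x\|=1$ and using \eqref{eq:k}, we get for $v\in\R^d$ and
$M\in M_d(\R)$
\begin{equation}\label{eq:maj}
|\varphi(v)|\le c\,h(\|v\|),\qquad
\|M\Sigma M^*\|+\int_{\R^d}(1\wedge\|Mx\|^2)\,\nu(dx)\le c\,h(\|M\|).
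\end{equation}
Finally, we abbreviate
\[
\gamma(M)=M\gamma+\int_{\R^d}Mx\,\bigl(\chi(Mx)-\chi(x)\bigr)\,\nu(dx).
\]
This integral exists because $iu^*$ times its integrand equals
$k(M^*u,x)-k(u,Mx)$, which is $\nu$-integrable for every $u$. The same identity
gives the usual rule for linear images (cf.\ \cite[Proposition 11.10]{Sato}),
\begin{equation}\label{eq:image}
\varphi(M^*u)=iu^*\gamma(M)-\tfrac12u^*M\Sigma M^*u+\int_{\R^d}k(u,Mx)\,\nu(dx).
\end{equation}

\begin{Proposition}\label{pr:int}
If $f\colon S\to M_d(\R)$ is measurable and $\int_Sh(\|f\|)\,d\Pi<\infty$, then
$f$ is $\Lambda$-integrable. The law of $\int_Sf\,d\Lambda$ is infinitely
divisible, and its triplet is given by the absolutely convergent integrals
$\int_S\gamma(f)\,d\Pi$ and $\int_Sf\Sigma f^*\,d\Pi$ and by the measure
\[
\nu_f(C)=\int_S\int_{\R^d}1_{C\setminus\{0\}}(fx)\,\nu(dx)\,d\Pi .
\]
\end{Proposition}

\begin{proof}
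Take a dense sequence $M_1=0,M_2,\ldots$ in $M_d(\R)$. Let $f_n(A,s)$ be the first
among $M_1,\ldots,M_n$ that is nearest to $f(A,s)$ if $\|A\|+|s|\le n$, and $0$
otherwise. Then $f_n$ is simple, $f_n\to f$ everywhere and $\|f_n-f\|\le\|f\|$.
Hence each of $g=f$, $g=f_n$ and $g=f_n-f_m$ satisfies $\|g\|\le2\|f\|$, and by
\eqref{eq:scale} and \eqref{eq:maj}
\begin{equation}\label{eq:dom}
|\varphi(g^*u)|\le4c\,(1+\|u\|)^2\,h(\|f\|).
\end{equation}
The right-hand side is $\Pi$-integrable. By \eqref{eq:cf} and dominated
convergence, the characteristic function of $\int_B(f_n-f_m)\,d\Lambda$ tends to
$1$ as $m,n\to\infty$. So $\int_Bf_n\,d\Lambda$ is Cauchy in probability and
therefore converges, for every Borel set $B$. Thus $f$ is $\Lambda$-integrable, and
dominated convergence extends \eqref{eq:cf} to $g=f$.

Now put $M=f(A,s)$ in \eqref{eq:image}. The left-hand side is $\Pi$-integrable by
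\eqref{eq:dom}. The last two terms on the right are absolutely integrable by the
second bound in \eqref{eq:maj}, which also shows that $\nu_f$ is a L\'evy measure.
Hence the remaining term $iu^*\gamma(f)$ is $\Pi$-integrable for every $u$, and so
is $\gamma(f)$. Integrating \eqref{eq:image} over $S$ puts the exponent
$\int_S\varphi(f^*u)\,d\Pi$ into L\'evy--Khintchine form with the stated triplet.
\end{proof}

\section{Multidimensional supOU processes}\label{sec:3}

\subsection{Definition and existence}\label{sec:31}

A supOU process is a process of the form \eqref{eq:X} below.

\begin{Theorem}[{\cite[Theorem 3.1]{BNS}}]\label{th:main}
Suppose that the generating quadruple $(\gamma,\Sigma,\nu,\pi)$ of the L\'evy basis
$\Lambda$ satisfies
\begin{equation}\label{eq:log}
\int_{\|x\|>1}\ln\|x\|\,\nu(dx)<\infty .
\end{equation}
Suppose also that, for some measurable $\rho\colon M_d^-\to(0,\infty)$ and
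$\kappa\colon M_d^-\to[1,\infty)$,
\begin{equation}\label{eq:decay}
\|e^{As}\|\le\kappa(A)e^{-\rho(A)s}\qquad
\text{for all $s\ge0$ and $\pi$-almost all $A$}
\end{equation}
and
\begin{equation}\label{eq:kr}
\int_{M_d^-}\frac{\kappa(A)^2}{\rho(A)}\,\pi(dA)<\infty .
\end{equation}
Then
\begin{equation}\label{eq:X}
X_t=\int_{M_d^-}\int_{-\infty}^te^{A(t-s)}\,\Lambda(dA,ds)
\end{equation}
exists for every $t\in\R$ and defines a stationary process. Each $X_t$ is
infinitely divisible, with triplet
\begin{align*}
\gamma_X&=\int_{M_d^-}\int_0^\infty\Bigl(e^{As}\gamma+\int_{\R^d}e^{As}x\,
\bigl(\chi(e^{As}x)-\chi(x)\bigr)\,\nu(dx)\Bigr)\,ds\,\pi(dA),\\
\Sigma_X&=\int_{M_d^-}\int_0^\infty e^{As}\Sigma e^{A^*s}\,ds\,\pi(dA),\\
\nu_X(C)&=\int_{M_d^-}\int_0^\infty\int_{\R^d}1_C(e^{As}x)\,\nu(dx)\,ds\,\pi(dA)
\qquad\text{for Borel sets }C\subseteq\R^d .
\end{align*}
\end{Theorem}

\begin{proof}
Since $\int_0^\infty(1\wedge ye^{-s})\,ds=1+\ln y$ for $y>1$, condition
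\eqref{eq:log} gives
\[
H:=\int_0^\infty h(e^{-s})\,ds=\frac32+\int_{\|x\|>1}(1+\ln\|x\|)\,\nu(dx)<\infty .
\]
By \eqref{eq:decay}, \eqref{eq:scale} and \eqref{eq:kr},
\begin{equation}\label{eq:key}
\int_{M_d^-}\int_0^\infty h(\|e^{As}\|)\,ds\,\pi(dA)
\le H\int_{M_d^-}\frac{\kappa(A)^2}{\rho(A)}\,\pi(dA)<\infty .
\end{equation}
So Proposition \ref{pr:int} applies to $f_t(A,s)=e^{A(t-s)}1_{\{s\le t\}}$. It
shows that $X_t$ exists and, after the substitution $s\mapsto t-s$, that it has
the stated triplet. The origin need not be removed from $C$, because $e^{As}$ is
invertible and $\nu(\{0\})=0$.

For $\tau\in\R$, the shifted basis $\Lambda^\tau(B)=\Lambda(B+(0,\tau))$ has the
same quadruple as $\Lambda$, hence the same finite-dimensional distributions, and
$X_{t+\tau}=\int_Sf_t\,d\Lambda^\tau$. Thus $(X_{t_1},\ldots,X_{t_m})$ and
$(X_{t_1+\tau},\ldots,X_{t_m+\tau})$ are limits in probability of the same simple
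integrals, taken against $\Lambda$ and $\Lambda^\tau$, respectively. They
therefore have the same law.
\end{proof}

\subsection{A sharp condition and an example}\label{sec:32}

The functions $\kappa$ and $\rho$ served only to make the left-hand side of
\eqref{eq:key} finite. They can be replaced by the intrinsic quantity
\[
T(A)=\int_0^\infty\|e^{As}\|^2\,ds\in(0,\infty),\qquad A\in M_d^-,
\]
which is at most $\kappa(A)^2/(2\rho(A))$ under \eqref{eq:decay}. The halving
argument in part (i) below is borrowed from the Datko--Pazy stability theorem for
semigroups \cite{Datko,Pazy}.

\begin{Proposition}\label{pr:sharp}
Assume \eqref{eq:log}.
\begin{enumerate}
\item[(i)] If $\int T\,d\pi<\infty$, then all conclusions of Theorem \ref{th:main}
hold.
\item[(ii)] If $\Sigma$ is positive definite and the integral \eqref{eq:X} exists
for $t=0$, then $\int T\,d\pi<\infty$.
\end{enumerate}
\end{Proposition}

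\begin{proof}
(i) Fix $A$ and write $a(s)=\|e^{As}\|$ and $T=T(A)$. Some $b\in(0,4T]$ has
$a(b)\le1/2$, for otherwise $\int_0^{4T}a(s)^2\,ds>T$. Then
$a(jb+s)\le2^{-j}a(s)$ for $j=0,1,\ldots$, and \eqref{eq:scale} yields
\[
\int_0^\infty h(a(s))\,ds\le\sum_{j\ge0}h(2^{-j})\int_0^b\bigl(1+a(s)^2\bigr)\,ds
\le5T\sum_{j\ge0}h(2^{-j}).
\]
As $h$ is increasing, the last sum is at most $h(1)+H/\ln2$. Hence the left-hand
side of \eqref{eq:key} is finite, and the rest of the proof of Theorem
\ref{th:main} is unchanged.

(ii) Let $\sigma>0$ be the smallest eigenvalue of $\Sigma$, so that
$-\Re\varphi(v)\ge\sigma\|v\|^2/2$. Take absolute values in \eqref{eq:cf} along a
sequence of simple functions defining $X_0$. Fatou's lemma gives
\[
\frac\sigma2\int_{M_d^-}\int_0^\infty\|e^{A^*s}u\|^2\,ds\,\pi(dA)
\le-\ln\bigl|E\,e^{iu^*X_0}\bigr|,
\]
and the right-hand side is finite for small $u$. Summing over small multiples of
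the coordinate vectors $e_j$ and using $\|M\|^2\le\sum_j\|M^*e_j\|^2$ proves the
claim.
\end{proof}

\begin{Example}
The condition $\int T\,d\pi<\infty$ is strictly weaker than
\eqref{eq:decay}--\eqref{eq:kr}. Let $d=3$ and let $\pi$ give mass proportional to
$n^{-2}$ to
\[
A_n=\begin{pmatrix}-1&0&0\\0&-n^2&n^3\\0&0&-n^2\end{pmatrix},\qquad n\ge1 .
\]
The nonzero entries of $e^{A_ns}$ are $e^{-s}$, $e^{-n^2s}$ (twice) and
$n^3se^{-n^2s}$. Integrating their squares gives
$T(A_n)\le\frac12+n^{-2}+\frac14$, so Proposition \ref{pr:sharp}(i) applies. On
the other hand, in \eqref{eq:decay} the entry $e^{-s}$ forces $\rho(A_n)\le1$, and
the off-diagonal entry at $s=n^{-2}$ forces $\kappa(A_n)\ge n/e$. So \eqref{eq:kr}
fails for every admissible choice of $\kappa$ and $\rho$.
\end{Example}

\section{Conclusion}

The existence, stationarity and marginal law of a multivariate supOU process all
follow from dominated convergence and the single estimate \eqref{eq:key}. The same
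majorant shows that a mixing distribution $\pi$ admits a supOU process for every
driving triplet with a logarithmic moment if and only if $\|e^{As}\|$ is square
integrable with respect to $\pi(dA)\,ds$ on $M_d^-\times(0,\infty)$.

\begin{thebibliography}{99}

\bibitem{BN} Barndorff-Nielsen, O. E. (2001). Superposition of
Ornstein--Uhlenbeck type processes. \textit{Theory Probab. Appl.} \textbf{45}
175--194.

\bibitem{BNS} Barndorff-Nielsen, O. E. and Stelzer, R. (2011). Multivariate supOU
processes. \textit{Ann. Appl. Probab.} \textbf{21} 140--182.

\bibitem{Datko} Datko, R. (1970). Extending a theorem of A. M. Liapunov to Hilbert
space. \textit{J. Math. Anal. Appl.} \textbf{32} 610--616.

\bibitem{FK} Fasen, V. and Kl\"uppelberg, C. (2007). Extremes of supOU processes.
In \textit{Stochastic Analysis and Applications: The Abel Symposium 2005}.
Springer, Berlin.

\bibitem{MV} Mehta, S. and Veraart, A. E. D. (2025). Statistical inference for
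L\'evy-driven graph supOU processes: From short- to long-memory in
high-dimensional time series. arXiv:2502.08838.

\bibitem{MS11} Moser, M. and Stelzer, R. (2011). Tail behavior of multivariate
L\'evy-driven mixed moving average processes and supOU stochastic volatility
models. \textit{Adv. in Appl. Probab.} \textbf{43} 1109--1135.

\bibitem{MS13} Moser, M. and Stelzer, R. (2013). Functional regular variation of
L\'evy-driven multivariate mixed moving average processes. \textit{Extremes}
\textbf{16} 351--382.

\bibitem{Pazy} Pazy, A. (1972). On the applicability of Lyapunov's theorem in
Hilbert space. \textit{SIAM J. Math. Anal.} \textbf{3} 291--294.

\bibitem{RR} Rajput, B. S. and Rosi\'nski, J. (1989). Spectral representations of
infinitely divisible processes. \textit{Probab. Theory Related Fields} \textbf{82}
451--487.

\bibitem{Riedle} Riedle, M. (2026). Stochastic integration with respect to a
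L\'evy basis. arXiv:2605.16072.

\bibitem{Sato} Sato, K. (1999). \textit{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge Univ. Press, Cambridge.

\bibitem{SY} Sato, K. and Yamazato, M. (1984). Operator-selfdecomposable
distributions as limit distributions of processes of Ornstein--Uhlenbeck type.
\textit{Stochastic Process. Appl.} \textbf{17} 73--100.

\bibitem{UW} Urbanik, K. and Woyczy\'nski, W. A. (1967). A random integral and
Orlicz spaces. \textit{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}
\textbf{15} 161--169.

\end{thebibliography}

\end{document}
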